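\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dD}{{\partial\mathbb{D}}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ze}{\zeta}
\newcommand{\te}{\theta}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

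\title[The Schwarz Lemma and a Borg-Type Theorem]
{The Schwarz Lemma and a Borg-type Theorem for CMV Operators with
Matrix-valued Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zinchenko's theorem that a reflectionless CMV
operator whose spectrum is an arc of the unit circle has matrix-valued
Verblunsky coefficients $\al_k=g^ka\ga$, where the scalars $g$ and $a$ are
determined by the arc and $\ga$ is unitary.

The proof works at a single lattice site and needs neither trace formulas
nor exponential Herglotz representations. After a change of variable, the
product of the two half-lattice Schur matrices corresponds to a measure with
two atoms, and the Schwarz lemma recovers both factors from the product.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The purpose of this note is to simplify the proof of the Borg-type theorem
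of Zinchenko \cite{Zi10} for doubly infinite CMV operators with matrix-valued
Verblunsky coefficients. These unitary operators, named after Cantero, Moral,
and Vel\'azquez \cite{CMV03}, are the counterparts of Jacobi operators for
orthogonal polynomials on the unit circle. The scalar theory is presented in
\cite{Si05}, and the matrix-valued theory in \cite{CGZ07}, \cite{DPS08}.

A Borg-type theorem identifies the coefficients of a periodic, or more
generally reflectionless, operator whose spectrum is connected. The prototype
concerns Schr\"odinger operators.

\begin{theorem}[\cite{Bo46}]\label{t1.1}
If $q$ is real, periodic, and locally integrable, and $-d^2/dx^2+q$ has
spectrum $[e_0,\infty)$ in $L^2(\R)$, then $q=e_0$ almost everywhere.
\end{theorem}

Flaschka \cite{Fl75} found the analog for Jacobi operators. Reflectionless
Schr\"odinger and Jacobi operators with matrix-valued coefficients were
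treated by means of trace formulas in \cite{CGHL00} and \cite{CGR05}; see also
\cite{KK09} for the periodic Jacobi case. For scalar CMV operators, the
periodic case with spectrum the whole circle is due to Simon
\cite[Sect.~11.14]{Si05}, and the reflectionless case with spectrum an arc to
Gesztesy and Zinchenko \cite{GZ06}.

To state the matrix-valued result, we fix for the rest of the paper
$\te_0\in[0,2\pi)$ and $\te_0<\te_1\le\te_0+2\pi$, and put
\begin{equation}\label{1.1}
E=\{e^{i\te}\mid\te_0\le\te\le\te_1\},\quad
g=-e^{i(\te_0+\te_1)/2},\quad a=\cos((\te_1-\te_0)/4).
\end{equation}
Thus $0\le a<1$, and $a=0$ precisely when $E$ is the whole circle.

\begin{theorem}[\cite{Zi10}]\label{t1.2}
Let $\U$ be a reflectionless CMV operator with $m\times m$ Verblunsky
coefficients $\{\al_k\}_{k\in\Z}$. If $\sigma(\U)=E$, then there is a unitary
$m\times m$ matrix $\ga$ such that
\begin{equation}\label{1.2}
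\al_k=g^ka\ga,\quad k\in\Z.
\end{equation}
\end{theorem}

The only earlier proof of Theorem \ref{t1.2} known to us is the original one.
It first transports the reflectionless condition to every site and combines it
with a formula for the Green's matrix. It then determines the phase in the
exponential Herglotz representation of each diagonal Weyl--Titchmarsh matrix,
evaluates two trace formulas, and solves the resulting system of noncommutative
equations for the $\al_k$. The proof below needs none of these steps. It
computes the two half-lattice Schur matrices at the one site where the
reflectionless condition is assumed, and reads off the coefficients by the
Schur algorithm.

The starting point is not new. Hur, McBride, and Remling \cite{HMR16},
building on work of Marchenko, study scalar Jacobi and Schr\"odinger operators
that are reflectionless on an interval by joining the two $m$-functions into
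one analytic function, changing variables conformally, and using the Herglotz
representation in the new variable. Remling and Zeng \cite{RZ24} do the same
for Dirac operators and canonical systems. For the function theory of scalar
reflectionless CMV operators on slit domains, see \cite{PY06}, \cite{CEV19}.
What we add is the way the argument is concluded in the matrix-valued case.
The spectral hypothesis forces the \emph{product} of the two Schur matrices to
be a scalar Blaschke product of degree two. Each factor has a known zero, so
by the Schwarz lemma each is a Blaschke factor times a constant unitary matrix.

Section \ref{s2} introduces the Schur matrices and recalls two standard
identities for them. Section \ref{s3} joins the Schur matrices across $E$, and
Section \ref{s4} proves Theorem \ref{t1.2}. Appendix \ref{sA} lists the
classical function theory that we use. Appendix \ref{sB} verifies the two
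identities, which \cite{Zi10} quotes from \cite{CGZ07}, so that the only fact
about CMV operators taken on trust is the existence of the Weyl--Titchmarsh
functions appearing in the definition of ``reflectionless''.

\section{Half-Lattice Schur Matrices}\label{s2}

This section fixes the notation, following the conventions of \cite{CGZ07},
\cite{Zi10}. We write $\D$ for the open unit disk, $\mu_0$ for normalized
Lebesgue measure on $\dD$, $I$ for the identity, and $\|\cdot\|$ for the
operator norm. Schur and Caratheodory matrices are defined in Appendix
\ref{sA}.

\begin{hypothesis}\label{h2.1}
Let $m\in\N$, and let $\al_k\in\C^{m\times m}$ satisfy $\|\al_k\|<1$ for all
$k\in\Z$.
\end{hypothesis}

Put $\rho_k=(I-\al_k^*\al_k)^{1/2}$ and $\wti\rho_k=(I-\al_k\al_k^*)^{1/2}$,
so that $\wti\rho_k\al_k=\al_k\rho_k$, and let the unitary matrix
\begin{equation}\label{2.1}
\Theta_k=\begin{pmatrix}-\al_k&\wti\rho_k\\ \rho_k&\al_k^*\end{pmatrix}
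\end{equation}
act on the sites $k-1,k$ of $\ell^2(\Z)^m$. The CMV operator is
\begin{equation}\label{2.2}
\U=\V\W,\qquad \V=\bigoplus_{k\text{ even}}\Theta_k,\quad
\W=\bigoplus_{k\text{ odd}}\Theta_k.
\end{equation}

For $z\in\D\setminus\{0\}$ and $k\in\Z$, the Weyl--Titchmarsh function
$M_\pm(z,k)$ is the unique $m\times m$ matrix $M$ for which the matrix-valued
solution of
\begin{equation}\label{2.3}
\W u=zv,\qquad \V v=u
\end{equation}
with initial values
\begin{equation}\label{2.4}
(u(k),v(k))=\begin{cases}(z(M+I),\,M-I),&k\text{ odd},\\
(M-I,\,M+I),&k\text{ even},\end{cases}
\end{equation}
is square summable near $\pm\infty$. By \cite[Sect.~2]{CGZ07}, these matrices
exist, and $\pm M_\pm(\cdot,k)$ extend to Caratheodory matrices on $\D$. Hence
\begin{equation}\label{2.5}
\begin{split}
f_k(z)&=[M_+(z,k)-I][M_+(z,k)+I]^{-1},\\
h_k(z)&=[M_-(z,k)+I][M_-(z,k)-I]^{-1}
\end{split}
\end{equation}
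are Schur matrices. (They are $\Phi_+(z,k)$ and $\Phi_-(z,k)^{-1}$ in
\cite{Zi10}.)

We also need the diagonal block
\begin{equation}\label{2.6}
M_{1,1}(z,k)=\big[(\U+zI)(\U-zI)^{-1}\big](k,k),\quad z\in\D.
\end{equation}
By the spectral theorem,
\begin{equation}\label{2.7}
0\le\Re M_{1,1}(z,k)\le\frac{1-|z|^2}{\dist(z,\sigma(\U))^2}\,I,\quad z\in\D.
\end{equation}

The next result holds for arbitrary coefficients. Part $(i)$ is the Schur
algorithm, a rearrangement of the Riccati equations in \cite{CGZ07}. Part
$(ii)$ is a matrix version of Khrushchev's formula \cite{Kh01}; see also
\cite{CGVWW16}. Both are verified in Appendix \ref{sB}.

\begin{theorem}[\cite{CGZ07}]\label{t2.2}
Assume Hypothesis \ref{h2.1} and let $k\in\Z$.\\
$(i)$ One has $f_k(0)=0$. The Schur matrices $h_k$ and
$s_k(z)=-z^{-1}f_{k-1}(z)$ satisfy
\begin{align}
h_k(0)&=\al_k,&
zh_{k-1}&=\wti\rho_k(I-h_k\al_k^*)^{-1}(h_k-\al_k)\rho_k^{-1},\label{2.8}\\
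s_k(0)&=\al_k^*,&
zs_{k+1}&=\rho_k^{-1}(s_k-\al_k^*)(I-\al_ks_k)^{-1}\wti\rho_k.\label{2.9}
\end{align}
$(ii)$ On $\D$,
\begin{equation}\label{2.10}
M_{1,1}(\cdot,k)=(I+\Phi)(I-\Phi)^{-1},\quad\text{where }\,
\Phi=\begin{cases}h_kf_k,&k\text{ odd},\\ f_kh_k,&k\text{ even}.\end{cases}
\end{equation}
\end{theorem}

\section{Reflectionless Verblunsky Coefficients}\label{s3}

In this section we show that, in the reflectionless case, the two Schur
matrices at one site are parts of a single analytic function. Values on $\dD$
are radial limits from $\D$.

\begin{definition}[\cite{Zi10}]\label{d3.1}
Under Hypothesis \ref{h2.1}, $\U$ is \emph{reflectionless} if, for some
$k_0\in\Z$, the relation
\begin{equation}\label{3.1}
M_+(\ze,k_0)=-M_-(\ze,k_0)^*
\end{equation}
holds for $\mu_0$-a.e.\ $\ze\in\sigma_{\ess}(\U)$.
\end{definition}

Let $\Gamma$ be the closure of the gap $\dD\setminus E$, and let
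$\Omega=(\C\cup\{\infty\})\setminus\Gamma$. The following is a CMV version of
the known continuation result \cite[Lemma 1.1]{HMR16}.

\begin{lemma}\label{l3.2}
Suppose that \eqref{3.1} holds for $\mu_0$-a.e.\ $\ze\in E$. Then there is an
analytic function $G\colon\Omega\to\C^{m\times m}$ with $\|G\|\le1$,
$G(\infty)=0$, and
\begin{equation}\label{3.2}
G(z)=h_{k_0}(z),\qquad G(1/\ol z)^*=f_{k_0}(z),\qquad z\in\D.
\end{equation}
If $E=\dD$, then $G=0$.
\end{lemma}

\begin{proof}
By \eqref{2.5} and \eqref{3.1}, $h_{k_0}=f_{k_0}^*$ a.e.\ on $E$. Therefore
\begin{equation}\label{3.3}
G(z)=\oint_{\dD}d\mu_0(\ze)\,
\frac{h_{k_0}(\ze)-f_{k_0}(\ze)^*}{1-\ol\ze z}
\end{equation}
is an integral over $\Gamma$ only. It is analytic in $\Omega$, vanishes at
$\infty$, and is zero if $E=\dD$. The Fourier series of $h_{k_0}$ contains
only nonnegative powers of $\ze$. Since $f_{k_0}(0)=0$, that of $f_{k_0}^*$
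contains only negative powers. Expanding $(1-\ol\ze z)^{-1}$ as
$\sum_{n\ge0}\ze^{-n}z^n$ for $|z|<1$ and as $-\sum_{n\ge1}\ze^nz^{-n}$ for
$|z|>1$ gives \eqref{3.2}. Hence $\|G\|\le1$ off $\dD$, and by continuity on
all of $\Omega$.
\end{proof}

\section{The Borg-Type Theorem}\label{s4}

We now prove the main result. It contains Theorem \ref{t1.2}: the arc $E$ has
no isolated points, so $\sigma(\U)=E$ implies $\sigma_{\ess}(\U)=E$.

\begin{theorem}\label{t4.1}
Assume Hypothesis \ref{h2.1}. Suppose that $\sigma(\U)\subseteq E$ and that,
for some $k_0\in\Z$, \eqref{3.1} holds for $\mu_0$-a.e.\ $\ze\in E$. Then
$\al_k=g^ka\ga$, $k\in\Z$, for some unitary $m\times m$ matrix $\ga$.
\end{theorem}

\begin{proof}
If $E=\dD$, then $h_{k_0}=0$ and $s_{k_0+1}=0$ by Lemma \ref{l3.2}, and
\eqref{2.8}, \eqref{2.9} give $\al_k=0$ for all $k$. From now on let $0<a<1$.
We proceed in three steps, using the notation
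\begin{equation}\label{4.1}
b(w)=\frac{a-w}{1-aw},\qquad Z(w)=-g\,\frac{b(w)}{w},\qquad
p=a+i\sqrt{1-a^2}.
\end{equation}

\smallskip
\emph{Step 1: the change of variable.} We claim that
\begin{equation}\label{4.2}
Z(\D)\subseteq\Omega,\qquad
Z(\dD\setminus\{p,\ol p\})\subseteq\dD\setminus E.
\end{equation}
Write the points of $\dD$ as $ge^{2it}$, $|t|\le\pi/2$. By \eqref{1.1},
$\Gamma$ is given by $|\sin t|\le a$ and $\dD\setminus E$ by $|\sin t|<a$.
With $\lambda=e^{it}w$, the equation $Z(w)=ge^{2it}$ reads
\[
a(\lambda-\lambda^{-1})=2i\sin t .
\]
Both roots $\lambda$ are unimodular if $|\sin t|\le a$, and neither is
otherwise. If $\sin t=\pm a$, the only root is $\lambda=\pm i$, that is,
$w=p$ or $w=\ol p$. Since $|Z|=1$ on $\dD$, this proves \eqref{4.2}.

Consequently, with $G$ as in Lemma \ref{l3.2},
\begin{equation}\label{4.3}
H(w)=G(Z(w)),\qquad F(w)=G\big(1/\ol{Z(w)}\big)^*,\qquad w\in\D,
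\end{equation}
are Schur matrices. As $Z(0)=\infty$ and $Z(a)=0$, they satisfy $H(0)=0$ and
$F(a)=0$.

\smallskip
\emph{Step 2: determining $H$ and $F$.} Let $S=HF$ if $k_0$ is odd and $S=FH$
if $k_0$ is even. This Schur matrix vanishes at $0$ and at $a$, so
$N=(I+S)(I-S)^{-1}$ is a Caratheodory matrix with $N(0)=N(a)=I$. By
\eqref{2.10} and \eqref{3.2},
\[
N(w)=\begin{cases}M_{1,1}(Z(w),k_0),&|Z(w)|<1,\\
M_{1,1}\big(1/\ol{Z(w)},k_0\big)^*,&|Z(w)|>1.\end{cases}
\]
Let $w\in\D$ tend to a point of $\dD\setminus\{p,\ol p\}$. By \eqref{4.2},
$Z(w)$ tends to a point of $\dD\setminus E$ and eventually lies off $\dD$.
Since $\sigma(\U)\subseteq E$, \eqref{2.7} shows that $\Re N(w)\to0$. Thus the
Herglotz measure of $N$ is carried by $\{p,\ol p\}$ (Theorem
\ref{tA.2}\,$(iii)$), and for some matrix $A$,
\[
N(w)=A\,\frac{p+w}{p-w}+(I-A)\,\frac{\ol p+w}{\ol p-w}.
\]
At $w=a$ this reads $I=I-2ia(1-a^2)^{-1/2}(2A-I)$, so $A=I/2$. Hence
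\begin{equation}\label{4.4}
N(w)=\frac{1-w^2}{1-2aw+w^2}\,I,\quad\text{that is,}\quad S(w)=w\,b(w)I.
\end{equation}

By the Schwarz lemma, $H/w$ and $F/b$ are Schur matrices, and by \eqref{4.4}
they are inverse to each other. A contraction with a contractive inverse is
unitary, so $H/w=(F/b)^*$. This function is both analytic and anti-analytic,
hence equal to a constant unitary matrix $\ga_0$:
\begin{equation}\label{4.5}
H(w)=w\ga_0,\qquad F(w)=b(w)\ga_0^*.
\end{equation}

\smallskip
\emph{Step 3: the Schur algorithm.} The zero of $Z$ at $a$ is simple. For $z$
near $0$, let $w=w(z)$ be the local inverse of $Z$ with $w(0)=a$. By
\eqref{4.1},
\begin{equation}\label{4.6}
\frac{w-a}{1-aw}=\ol g\,zw,
\end{equation}
so \eqref{3.2}, \eqref{4.3}, and \eqref{4.5} give $h_{k_0}=w\ga_0$ and
$s_{k_0+1}=w(g\ga_0)^*$.

Suppose that $h_k=w\eta$ with a constant unitary $\eta$. Then
$\al_k=h_k(0)=a\eta$, so $\rho_k=\wti\rho_k$ is scalar, and \eqref{2.8},
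\eqref{4.6} yield $h_{k-1}=w\,\ol g\eta$. Likewise, if $s_k=w\eta^*$, then
$\al_k=a\eta$, and \eqref{2.9}, \eqref{4.6} yield $s_{k+1}=w(g\eta)^*$.
Induction downward from $k_0$ and upward from $k_0+1$ gives
$\al_k=g^{k-k_0}a\ga_0$ for all $k\in\Z$. Take $\ga=g^{-k_0}\ga_0$.
\end{proof}

\begin{remark}\label{r4.2}
The hypothesis $\sigma(\U)\subseteq E$ enters only in Step 2. Without it,
Step 1 and the Schwarz lemma still give $\|\al_{k_0}\|=\|H(a)\|\le a$. This is
a CMV counterpart of the coefficient bounds in \cite{HMR16}, \cite{RZ24}.
\end{remark}

\appendix
\section{Caratheodory and Schur Matrices}\label{sA}

Here we collect the classical facts used above. They follow from the scalar
statements (see, e.g., \cite{Du70}, \cite[Sect.~1.3]{Si05}) by passing to the
functions $(x,F(\cdot)y)$, $x,y\in\C^m$, with $x=y$ and polarization in the
Caratheodory case.

\begin{definition}\label{dA.1}
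An analytic function $F\colon\D\to\C^{m\times m}$ is a \emph{Schur matrix} if
$\|F\|\le1$, and a \emph{Caratheodory matrix} if $\Re F=(F+F^*)/2\ge0$.
\end{definition}

If $N$ is a Caratheodory matrix, then $(N-I)(N+I)^{-1}$ is a Schur matrix. If
$S$ is a Schur matrix with $S(0)=0$, then $\|S(w)\|\le|w|$, and
$(I+S)(I-S)^{-1}$ is a Caratheodory matrix.

\begin{theorem}\label{tA.2}
$(i)$ {\rm(Fatou)} Schur and Caratheodory matrices have finite radial limits
$\mu_0$-a.e. The Fourier series of the boundary function of a Schur matrix is
its Taylor series.\\
$(ii)$ {\rm(Schwarz)} If a Schur matrix $F$ vanishes at $c\in\D$, then
$F(w)(1-\ol cw)/(c-w)$ is a Schur matrix.\\
$(iii)$ {\rm(Herglotz)} A Caratheodory matrix $N$ with $N(0)=I$ has the form
\[
N(w)=\oint_{\dD}d\nu(\ze)\,\frac{\ze+w}{\ze-w},\qquad\nu(\dD)=I,
\]
where the nonnegative matrix-valued measure $\nu$ is the weak limit of
$\Re N(r\ze)\,d\mu_0(\ze)$ as $r\uparrow1$. In particular, if
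$J\subseteq\dD$ is open and $\Re N(w)\to0$ as $w\to\ze$ for every $\ze\in J$,
then $\nu(J)=0$.
\end{theorem}

\section{Verification of Theorem \ref{t2.2}}\label{sB}

Fix $z\in\D\setminus\{0\}$; the identities extend to $z=0$ by continuity. For
$\C^m$-valued sequences $u,v$, put
\[
(x_k,y_k,c_k)=\begin{cases}(zv(k),\,u(k),\,1),&k\text{ odd},\\
(u(k),\,v(k),\,z),&k\text{ even}.\end{cases}
\]
The part of \eqref{2.3} involving $\Theta_k$ reads
$\binom{zy_{k-1}}{c_kx_k}=\Theta_k\binom{x_{k-1}}{c_ky_k}$, or equivalently,
\begin{equation}\label{B.1}
c_kx_k=\rho_k^{-1}(x_{k-1}+z\al_k^*y_{k-1}),\qquad
c_ky_k=\wti\rho_k^{-1}(\al_kx_{k-1}+zy_{k-1}).
\end{equation}
This recursion is invertible, so the solutions of \eqref{2.3} form a space of
dimension $2m$. Let $L_\pm$ be the subspace of solutions that are square
summable near $\pm\infty$. By \eqref{2.4} and \eqref{2.5}, $L_\pm$ contains
the $m$-dimensional space of solutions with $x_k=f_ky_k$, respectively
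$y_k=h_kx_k$. Also $L_+\cap L_-=\{0\}$, since $z$ is not an eigenvalue of
$\U$. Counting dimensions, for every $k$,
\begin{equation}\label{B.2}
L_+=\{x_k=f_ky_k\},\qquad L_-=\{y_k=h_kx_k\}.
\end{equation}

$(i)$ Inserting \eqref{B.2} at $k-1$ and at $k$ into \eqref{B.1} gives
\begin{align}
h_k\rho_k^{-1}(I+z\al_k^*h_{k-1})&=\wti\rho_k^{-1}(\al_k+zh_{k-1}),
\label{B.3}\\
f_k\wti\rho_k^{-1}(\al_kf_{k-1}+zI)&=\rho_k^{-1}(f_{k-1}+z\al_k^*).
\label{B.4}
\end{align}
Equation \eqref{B.3} rearranges to the recursion in \eqref{2.8}. At $z=0$,
\eqref{B.4} becomes $(I-f_k(0)\al_k)\rho_k^{-1}f_{k-1}(0)=0$, so
$f_{k-1}(0)=0$ for all $k$. Substituting $f_{k-1}=-zs_k$ and $f_k=-zs_{k+1}$
in \eqref{B.4} gives the recursion in \eqref{2.9}. The values $h_k(0)$ and
$s_k(0)$ follow by setting $z=0$ in the two recursions.

$(ii)$ Let $\xi\in\C^m$, and let $\delta$ be the sequence equal to $\xi$ at
$k$ and to zero elsewhere. Define square summable sequences by
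$u=z(\U-zI)^{-1}\delta$, $u'=u+\delta$, and $v=z^{-1}\W u$. Then $\W u=zv$,
$\V v=u'$, and
\[
2u(k)=(M_{1,1}(z,k)-I)\xi,\qquad 2u'(k)=(M_{1,1}(z,k)+I)\xi.
\]
If $k$ is even, $(u,v)$ satisfies \eqref{B.1} at all indices $>k$, and
$(u',v)$ at all indices $\le k$. By \eqref{B.2}, $u(k)=f_kv(k)$ and
$v(k)=h_ku'(k)$. If $k$ is odd, the roles of $u$ and $u'$ are exchanged, and
\eqref{B.2} gives $zv(k)=f_ku'(k)$ and $u(k)=h_kzv(k)$. In both cases
$u(k)=\Phi u'(k)$. Hence $M_{1,1}-I=\Phi(M_{1,1}+I)$, which is \eqref{2.10}.
\qed

\end{document}
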